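# Stripes between no-flux walls: Where the mixed mode sets in and why it saturates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stripes that run parallel to no-flux walls cannot shift at the walls, and it has been disputed whether this changes their transverse stability. Computations by Shapira, Uecker, and Yochelis indicated that the zigzag instability gives way to a mixed-mode instability, whereas a later analysis concluded that the zigzag onset is unaffected. We prove that the mixed-mode instability exists, locate it, and determine what bifurcates from it. For the Swift–Hohenberg equation we give a closed formula for the onset, with explicit error bounds that are uniform in the domain length and hold up to the finite forcing $\lambda=1/2$. For general isotropic systems with a nondegenerate zigzag boundary, we show that on a long domain of length $L_x$ the onset is displaced by an explicit multiple of $1/L_x$. The bifurcation there is always supercritical, with or without a gradient structure. We verify the hypotheses of this result for the Swift–Hohenberg equation at every $0<\lambda\le1/2$, and for the forced complex Ginzburg–Landau equation near its Turing onset.

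**A stretched stripe pattern can restore its preferred spacing by bending. Walls parallel to the stripes resist this, since stripes that bend in the bulk and stay straight at the walls must be compressed somewhere in between. We determine how much stretching a finite domain can therefore sustain. We also show that on long domains the first response is gradual: straight stripes give way to stable, weakly undulating ones. The details of the model enter this conclusion through a single number, and no value of that number makes the transition abrupt.**

## I. Introduction

Stripes form in convecting fluids, chemical reactions, block copolymers, and dryland vegetation [1]. On the infinite plane their stable wavenumbers are limited by the Eckhaus (E), zigzag (ZZ), and cross-roll (CR) instabilities [1,2]. The standard example is the Swift–Hohenberg (SH) equation

$$\partial_tu=\lambda u-u^3-(1+\nabla^2)^2u,\tag{1}$$

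with stripes

$$u_K=2\sqrt{\Lambda/3}\,\cos Kx+\text{h.o.t.},\qquad \Lambda=\lambda-\kappa^2>0,\quad\kappa=K^2-1.\tag{2}$$

Mielke [3] determined their stability on the plane for sufficiently small $\lambda$. At finite amplitude the stability boundaries are usually found by continuation [4]. In one dimension, the effect of a finite length on the E instability is also well understood [5].

Shapira, Uecker, and Yochelis [6] considered stripes parallel to two walls with Neumann boundary conditions (NBC). For (1) and for the forced complex Ginzburg–Landau (FCGL) equation, they found numerically that stripes survive beyond the ZZ line. Stability is then lost to a *mixed mode* (MM), which has a nonzero transverse wavenumber and decays towards the walls. They gave neither a proof nor a formula for the onset. Ruppert and Zimmermann [7] contested the finding, and concluded from a mode ansatz that NBC at these walls leave the ZZ onset unchanged.

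There is an older relative of the MM in equilibrium physics: the Helfrich–Hurault buckling of smectic layers between plates [8]. Layer elasticity predicts a critical strain of order $1/L_x$, a wavenumber of order $L_x^{-1/2}$, and a continuous transition [8,9]. Rigorous results exist for a smectic energy with an applied field [10]. These works rely on a free energy, which reaction–diffusion systems generally lack.

Here we consider

$$\partial_tu=F(u):=P(\nabla^2)u+f(u),\tag{3}$$

which stands either for (1) or for a reaction–diffusion system. In the latter case $P(\nabla^2)=\mathsf D\nabla^2$, the real matrix $\mathsf D$ has its spectrum in the open right half-plane, and $f$ is real analytic. We prove three results:

(*i*) For (1), the MM onset obeys a closed formula with explicit error bounds at finite amplitude (Theorem 1). This decides the disagreement in favor of [6].

(*ii*) For (3) on long domains, every nondegenerate ZZ boundary is replaced by a unique MM onset, and the bifurcation there is supercritical (Theorem 2).

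(*iii*) The hypothesis of (*ii*) holds in both models of [6] (Propositions 1 and 2).

The scaling exponents in (*ii*) are those of smectic buckling. What is new, to our knowledge, is their proof for (3), the finite-amplitude bounds in (*i*), and supercriticality without a gradient structure.

## II. The Swift–Hohenberg equation

### A. The Neumann spectrum and the onset

Write $u_K(x)=U(\theta;K)$, where $\theta=Kx$ and $U$ is even and $2\pi$-periodic, and let $U'=\partial_\theta U$. The domain $0<x<L_x=N\pi/K$ contains $N$ half periods. NBC means $\partial_xu=0$ at both walls, together with $\partial_x^3u=0$ for (1).

We consider perturbations $\tilde u(x)e^{\eta t+iky}$. The stripes are called *stable* if $\operatorname{Re}\eta<0$ for all eigenvalues and all real $k$. By the principle of linearized stability [11], they are then nonlinearly exponentially stable on rectangles of any width $L_y$, with periodic conditions (PBC) or NBC in $y$.

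On $2\pi$-periodic functions, define the Bloch operators

$$\mathcal L(\sigma,k)=P\big((K\partial_\theta+i\sigma)^2-k^2\big)+f'(U).$$

The following lemma holds for any system (3). It uses the familiar extension of Neumann problems by reflection [12].

**Lemma 1.** *For each $k$, the NBC spectrum is the union, with multiplicities, of the spectra of $\mathcal L(j\pi/L_x,k)$ for integers $0\le j\le N/2$. For $j=0$ and $j=N/2$, only Bloch waves that are even in $x$ are counted.*

*Proof.* Reflection identifies the NBC problem with the problem on even $2L_x$-periodic functions. The $2L_x$-periodic functions split into the invariant spaces $X_j=\{e^{ij\pi x/L_x}w(Kx)\}$, with $w$ $2\pi$-periodic and $j\in\mathbb Z/N\mathbb Z$. The map $x\mapsto-x$ commutes with the linearization and exchanges $X_j$ and $X_{-j}$. If these spaces differ, symmetrization maps $X_j$ isomorphically onto the even part of $X_j\oplus X_{-j}$. If they coincide, the even part of $X_j$ remains. ∎

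The ZZ mode $U'$ belongs to $j=0$ and is odd, so it is absent. We call the stripes *MM unstable* if the block $j=1$ has a positive eigenvalue for some $k$.

To state the onset for (1), put

$$\bar K^2=\frac{\int(\partial_x^2u_K)^2dx}{\int(\partial_xu_K)^2dx},\qquad Z=\max(0,1-\bar K^2).$$

The ZZ line of the plane is $\bar K=1$ [4], so $Z$ measures the distance into the ZZ unstable range. With $\tau=2K^2s$, define

$$\Gamma(s)=\min_{0\le Y\le2}\big[\tau^2(1-Y)^2+\Lambda Y\big]=\begin{cases}\tau^2,&\tau^2\le\Lambda/2,\\[2pt] \Lambda-\dfrac{\Lambda^2}{4\tau^2},&\tau^2\ge\Lambda/2.\end{cases}\tag{4}$$

**Theorem 1.** *Let $0<\lambda\le\frac12$, $\frac45\le K^2\le1$, $\Lambda>0$, and $N\ge5$. The stripes (2) exist and satisfy $0\le\bar K^2-K^2\le0.006\Lambda^2$. Under NBC they are*

*(a) stable if $Z^2\le(1-\Lambda/2)\,\Gamma(1/N)$;*

*(b) MM unstable if $Z^2\ge(1+\Lambda/2)\,\Gamma(1/N)$;*

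*(c) MM unstable if $1-\bar K^2>2\pi\bar K/L_x$.*

*Part (c) holds for every nonconstant even periodic solution of (1), at any $\lambda$ and any $N\ge3$.*

The onset is thus $Z^2=\Gamma(1/N)$, with a relative error of at most $\Lambda/2$ for every length. On the first branch of (4), and with $\bar K\approx K$, it reads

$$K_{\rm MM}^2\approx\frac{N}{N+2}.$$

Part (a) excludes all instabilities, including those of E and CR type.

As an example, take $\lambda=1/2$ and $N=40$, as in [6]. For $0.98\le K\le1$ we have $Z^2\le0.0396^2<0.75\cdot0.048^2$, so the stripes are stable. For $2/\sqrt5\le K\le0.975$ we have $1-\bar K^2>0.0478>\bar K^2/20\ge2\pi\bar K/L_x$, so they are MM unstable. In particular, the stripes with $K=0.98$ are ZZ unstable on the plane but stable under NBC, as observed in Fig. 2 of [6].

### B. The stripes

For $w=\sum w_ne^{in\theta}$, we use the algebra norm $\|w\|_1=\sum|w_n|$. Let $V=3U^2-\lambda$, acting by multiplication on the odd harmonics. Let $\mathsf B$ be the block of $V$ that maps $n=\pm1$ to $|n|\ge3$. Operator norms refer to $\ell^2$.

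**Lemma 2.** *In the range of Theorem 1, the stripes (2) exist, contain only odd harmonics, and depend continuously on $(\lambda,K)$. Moreover,*

$$-0.5\le V\le1.57,\qquad|V_2-\Lambda|\le0.083\Lambda^2,\qquad\|\mathsf B\|^2\le1.13\Lambda^2.\tag{5}$$

*Proof.* Set $U=\sqrt{R/3}\,w$ with $w=2\cos\theta+\tilde w$, where $\tilde w$ is real and even and has only odd harmonics $|n|\ge3$. The steady equation becomes

$$R=\frac{3\Lambda}{(w^3)_1},\qquad\tilde w_n=-\frac{\Lambda\,(w^3)_n}{(w^3)_1\,[(K^2n^2-1)^2-\lambda]}.$$

The square bracket exceeds $37.9$. On the ball $\|\tilde w\|_1\le\Lambda/50$ we have $\|w^3-8\cos^3\theta\|_1\le0.242\Lambda$. Hence $|(w^3)_1-3|\le0.121\Lambda$, and the harmonics $|n|\ge3$ of $w^3$ have norm at most $2.121$.

The right side of the equation for $\tilde w$ therefore has norm at most $2.121\Lambda/(2.939\cdot37.9)<\Lambda/50$. Its Lipschitz constant is at most

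$$\frac{0.5}{37.9}\Big(\frac{12.13}{2.939}+\frac{2.121\cdot6.07}{2.939^2}\Big)<0.1.$$

The contraction principle gives a continuous family of solutions, which emerges from $u=0$ at $\Lambda=0$. It satisfies

$$R\le1.021\Lambda,\qquad|R-\Lambda|\le0.042\Lambda^2,\qquad\|w^2-2-2\cos2\theta\|_1\le0.0802\Lambda.$$

Since $V=Rw^2-\lambda$, we get $V\le2.01^2R-\lambda$, $|V_2-R|\le0.0401\Lambda R$, and $\|\mathsf B\|\le1.0401R$. These imply (5). ∎

### C. Exact reduction to two modes

Put $h=k^2$. Since $V$ is $\pi$-periodic, each Bloch block splits into odd and even harmonics. Up to reflection, the resulting blocks of $-\mathcal L$ are

$$H(s,h)=E^2+V,\qquad E=\operatorname{diag}_{n\ \rm odd}\big(K^2(n+s)^2-1+h\big),\qquad0\le s\le1.$$

By Lemma 1, NBC select $s=0,1/N,\dots,1$, with only the even part retained at $s=0$ and $s=1$.

Let $T$ be the block $|n|\ge3$ of $H$. There $E_n\ge2.2$, so $T>0$. Define the real symmetric $2\times2$ matrices

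$$\Sigma=\mathsf B^*T^{-1}\mathsf B,\qquad S=H|_{n=\pm1}-\Sigma.$$

For a vector with components $v$ on $n=\pm1$ and $v^\perp$ on $|n|\ge3$, the quadratic form of $H$ equals

$$\langle Sv,v\rangle+\|T^{1/2}(v^\perp+T^{-1}\mathsf Bv)\|^2.\tag{6}$$

It therefore suffices to determine the sign of $S$. We use the odd and even basis vectors $e_o=(1,-1)/\sqrt2$ and $e_e=(1,1)/\sqrt2$.

*Dependence on $s$.* For complex $|s|\le1$ and $|n|\ge3$ we have $\operatorname{Re}(n+s)^2\ge4$, so $|E_n|\ge2.2$ for all $h\ge0$. Thus $\Sigma$ is analytic on this disc, with

$$\|\Sigma\|\le\frac{1.13\Lambda^2}{4.84-1.57}\le0.35\Lambda^2.$$

At $s=0$ we have $T\ge37.9$, so $0\le\Sigma\le0.03\Lambda^2$. By reflection, the diagonal entries of $\Sigma$ are even in $s$ and the off-diagonal entries are odd. The Schwarz lemma gives

$$|\Sigma_{ii}(s,h)-\Sigma_{ii}(0,h)|\le0.38\Lambda^2s^2\quad(i=o,e),\qquad|\Sigma_{oe}(s,h)|\le0.35\Lambda^2s.\tag{7}$$

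*Dependence on $h$.* At $s=0$, put $\mathbf b=\mathsf Be_o$ and $G(h)=\Sigma_{oo}(0,0)-\Sigma_{oo}(0,h)$. Here $E_n\ge6.2$ for $|n|\ge3$. From $T^{-1}=E^{-2}(1+VE^{-2})^{-1}$ we get $\|E^iT^{-1}\|\le6.2^{i-2}/0.959$ for $i=0,1$. Differentiation gives

$$G'=2\langle ET^{-1}\mathbf b,T^{-1}\mathbf b\rangle,\qquad G''=2\|T^{-1}\mathbf b\|^2-8\|T^{-1/2}ET^{-1}\mathbf b\|^2.$$

With $\zeta=G'(0)/2$ and $\delta=0.004\Lambda^2$, it follows that

$$0\le\zeta\le0.0052\Lambda^2,\qquad|G(h)-2\zeta h|\le\delta h^2\quad(h\ge0).\tag{8}$$

*Translation invariance.* The function $U'$ lies in the kernel of $H(0,0)$, so it is proportional to $e_o-T^{-1}\mathbf b$. This has two consequences. First, $S_{oo}(0,0)=0$, that is,

$$V_0-V_2=\Sigma_{oo}(0,0)-\kappa^2.\tag{9}$$

Second, $\bar K^2-1$ is the mean of $E$ in this vector, so

$$z:=-\kappa-\zeta=(1+\|T^{-1}\mathbf b\|^2)(1-\bar K^2),\qquad\|T^{-1}\mathbf b\|^2\le0.0008\Lambda^2.\tag{10}$$

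Together with (8) and $|\kappa|\le0.2$, this proves the bound on $\bar K^2-K^2$ in Theorem 1.

For a real unit vector $v=v_oe_o+v_ee_e$, put

$$q_0=\tau^2(1-2v_e^2)^2+2\Lambda v_e^2\ \ge\Gamma(s),\qquad m=K^2s^2+2\tau v_ov_e.$$

**Lemma 3.** *Let $z_+=\max(z,0)$. For $0\le s\le1$ and $h\ge0$,*

$$\langle Sv,v\rangle\ge(1-\Lambda/4)q_0-\Lambda^2s^2-(1+0.01\Lambda^2)z_+^2.\tag{11}$$

*If $z\ge\max(0,m)$, then at $h=z-m$,*

$$\langle Sv,v\rangle\le(1+\Lambda/4)q_0+\Lambda^2s^2-(1-0.01\Lambda^2)z^2.\tag{12}$$

*Proof.* Insert $E_{\pm1}=\kappa+h+K^2s^2\pm\tau$, use (9), and complete the square. This gives

$$\langle Sv,v\rangle=(\kappa+h+m)^2-\kappa^2+G(h)+q_0+\mathcal E,$$

where (5) and (7) yield

$$|\mathcal E|\le\Lambda^2(0.38s^2+0.7s|v_e|+0.2v_e^2).$$

Suppose first that $z\ge0$. Then

$$(\kappa+h+m)^2-\kappa^2+2\zeta h=(h+m-z)^2-z^2-2\zeta m.$$

Here $|m|\le s^2+4s|v_e|$, and also $|m|\le3s$. For the lower bound, the error $\delta h^2$ from (8) is handled by

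$$(h+m-z)^2-\delta h^2\ge-\frac{\delta(z-m)^2}{1-\delta}\ge-\Lambda^2(0.01z^2+0.073s^2).$$

For the upper bound, $\delta h^2=\delta(z-m)^2$ obeys the same estimate. In either case the errors add up to at most

$$\Lambda^2(0.47s^2+0.75s|v_e|+0.2v_e^2+0.01z^2)\le\Lambda^2\big(s^2+\tfrac12v_e^2+0.01z^2\big).$$

Since $\frac12\Lambda^2v_e^2\le\frac14\Lambda q_0$, both claims follow.

If $z<0$, then $0\le-\kappa<\zeta$, so $G(h)\ge-2\kappa h-\delta h^2$. The proof of the lower bound then applies with $(\zeta,z)$ replaced by $(-\kappa,0)$. ∎

### D. Proof of Theorem 1

Write $\Gamma_N=\Gamma(1/N)$. We first note that

$$\Lambda/N^2\le0.2\,\Gamma_N.\tag{13}$$

On the first branch of (4) this follows from $\Lambda/(4K^4)<0.2$. On the second it follows from $\Gamma_N\ge\Lambda/2$.

(a) The function $\ell(s)=(1-\Lambda/4)\Gamma(s)-\Lambda^2s^2$ is concave in $s^2$, because $\Gamma$ is a minimum of affine functions of $s^2$. On $[1/N,1]$ it is therefore smallest at an endpoint.

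At the left endpoint, (13) gives $\ell(1/N)\ge(1-0.45\Lambda)\Gamma_N$. At the right endpoint $\tau\ge1.6$, so

$$\ell(1)\ge\Lambda-1.35\Lambda^2\ge\Gamma_N.$$

For the last inequality, note that $\tau\le0.4$ at $s=1/N$. Hence $\Gamma_N\le\Lambda-1.56\Lambda^2$ if $\Lambda\le0.32$, and $\Gamma_N\le0.16$ if $0.32\le\Lambda\le0.5$.

By (10) and the assumption,

$$(1+0.01\Lambda^2)z_+^2\le(1+0.006\Lambda)(1-\Lambda/2)\Gamma_N<(1-0.45\Lambda)\Gamma_N.$$

So (11) gives $S>0$ for all $s\in[1/N,1]$ and $h\ge0$. At $s=0$ only $v=e_e$ is admissible. Then $q_0=2\Lambda\ge2\Gamma_N$, and the right side of (11) is again positive.

(b) Take $s=1/N$. Choose $v$ such that $Y=2v_e^2\le1$ minimizes (4) and $v_ov_e\le0$. Since $z\ge Z\ge\sqrt{\Gamma_N}\ge\tau(1-Y)$,

$$z-m\ge\tau\Big[(1-Y)+\sqrt{1-(1-Y)^2}\Big]-K^2s^2\ge\tau-K^2s^2>0.$$

Thus (12) applies, and with (13) it gives

$$\langle Sv,v\rangle\le\big[1+0.45\Lambda-(1-0.005\Lambda)(1+0.5\Lambda)\big]\Gamma_N<0.$$

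(c) The operator $\mathcal L(\sigma,k)$ is self-adjoint and $\mathcal L(0,0)U'=0$. With $p=k^2+\sigma^2$, Parseval's identity gives

$$\frac{\langle\mathcal L(\sigma,k)U',U'\rangle}{\|U'\|^2}=2p(1-\bar K^2)-p^2-4\bar K^2\sigma^2.\tag{14}$$

Take $\sigma=\pi/L_x\le\bar K$. The choice $p=1-\bar K^2$ is allowed, since $1-\bar K^2>2\bar K\sigma>\sigma^2$. It makes (14) positive. ∎

## III. General isotropic systems on long domains

We now consider (3) at arbitrary amplitude. We assume that the stripes with wavenumber $K_Z$ lie on a nondegenerate ZZ part of their stability boundary in the plane.

**Hypothesis (H).** At $K=K_Z$, zero is an algebraically simple eigenvalue of $\mathcal L(0,0)$. All other spectrum of $\mathcal L(\sigma,k)$, for $|\sigma|\le K/2$ and $k\in\mathbb R$, lies in the open left half-plane. The continuation of the zero eigenvalue,

$$\eta=-D_\parallel(K)\sigma^2-D_\perp(K)h-D_4(K)h^2+O(\sigma^4+\sigma^2h+h^3),\qquad h=k^2,\tag{15}$$

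satisfies $D_\perp=0$, $D_\perp':=dD_\perp/dK\ne0$, $D_\parallel>0$, and $D_4>0$ at $K_Z$.

Since $U'$ is odd, the implicit function theorem on even functions continues the stripes analytically in $K$. Reflection and complex conjugation show that $\eta$ is a real analytic function of $(\sigma^2,h,K)$, which explains the form (15). Coefficients written without an argument are evaluated at $K_Z$. Put

$$\xi=\sqrt{D_4/D_\parallel},\qquad r=K_ZD_\perp'/D_\parallel.$$

**Theorem 2.** *Assume (H). There is an open interval $I\ni K_Z$ such that the following holds for all large $N$, with $L_x=N\pi/K$.*

*(a) There is a unique onset $K_N\in I$. For $K\in I$, the stripes are stable if $D_\perp'(K-K_N)>0$ and MM unstable if $D_\perp'(K-K_N)<0$. The onset and the critical wavenumbers $\pm k_N$ satisfy*

$$K_N=K_Z-\frac{2\sqrt{D_\parallel D_4}}{D_\perp'}\,\frac{\pi}{L_x}+O(N^{-2}),\qquad k_N^2=\frac{\pi}{\xi L_x}+O(N^{-2}).\tag{16}$$

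*The critical eigenfunction is $U'(Kx)\sin(\pi x/L_x)+O(N^{-1})$.*

*(b) Impose PBC in $y$, with $L_y$ a multiple of $2\pi/k_N$. Let $a$ be the amplitude of the critical mode, scaled so that the stripes are displaced by $a\xi\sin(\pi x/L_x)\cos k_Ny$ to leading order. The center manifold equation $\dot a=\eta a+g_Na^3+\text{h.o.t.}$ has*

$$g_N=-D_\parallel\frac{\pi^2}{L_x^2}\left[\frac{5r^2-7r+14}{96}+O(N^{-1/2})\right]<0.\tag{17}$$

*Hence steady undulated stripes bifurcate into the unstable side of $K_N$. Near $K_N$ they are asymptotically stable up to translations in $y$.*

The sign in (17) is the same for every model, because $5r^2-7r+14\ge231/20$ for all real $r$.

### A. Proof of the onset law

Large $k$ are uniformly damped by ellipticity. By (H) and compactness, for $K$ near $K_Z$ the only spectrum that is not uniformly damped is the branch (15) in a small neighborhood of $\sigma=h=0$. There $\eta$ decreases in $\sigma^2$ and is strictly concave in $h$. At $\sigma=0$ its eigenfunction is odd. By Lemma 1, stability is therefore decided by $\sigma=K/N$.

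Set $K=K_Z+\tilde K/N$ and $h=\tilde h/N$. Then

$$N^2\eta=-D_\parallel K_Z^2-D_\perp'\tilde K\tilde h-D_4\tilde h^2+O(1/N),$$

analytically in $1/N$. At $1/N=0$, the equations $\eta=\partial_h\eta=0$ have the solution

$$\tilde h=K_Z/\xi,\qquad D_\perp'\tilde K=-2D_4\tilde h,$$

with Jacobian determinant $2D_4D_\perp'\tilde h\ne0$. The implicit function theorem gives (16). By concavity, at $K_N$ we have $\eta<0$ for all $h\ne k_N^2$.

To prove uniqueness, consider any zero of $\eta$ with $\sigma=K/N$ and $h\ge0$. By (15), $\sigma^2\le C|K-K_Z|h$ there. The total derivative at fixed $h$ and $N$ is thus

$$\frac{d\eta}{dK}=-h\big[D_\perp'+O(h+|K-K_Z|)\big].$$

Shrink $I$ and the neighborhood, independently of $N$, so that this has the sign of $-D_\perp'$. For each $h$, the eigenvalue then vanishes at most once in $I$, and always crosses zero in the same direction. This proves the stability statement.

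Finally, the Bloch eigenfunction is $U'+O(\sigma+h)$. The even part of $e^{i\sigma x}U'(Kx)$ is $iU'(Kx)\sin\sigma x$. This proves (a). ∎

### B. Phase reduction

The coefficient (17) is of order $N^{-2}$, while the individual terms in the usual formula for it are of order one. To capture the cancellation we use the phase expansion of Pomeau–Manneville and Cross–Newell [13]. We use it only as an identity with a remainder, and do not assume that a phase equation governs the dynamics.

For a phase $\Phi(x,y)$, assign degree $i$ to derivatives of order $i+1$, and add degrees in products. A *term of degree $d$* is a polynomial of this degree in $\nabla^2\Phi,\nabla^3\Phi,\dots$, meaning all partial derivatives of order at least two. Its coefficients are smooth functions of $(\Phi,\nabla\Phi)$, $2\pi$-periodic in $\Phi$. Let $q=|\nabla\Phi|$ be near $K_Z$.

**Lemma 4.** *There are terms $W_d$ and scalar terms $\mathcal C_d$ of degree $d$, the latter depending only on derivatives of $\Phi$, such that $u[\Phi]=U(\Phi;q)+\sum_{d=1}^8W_d$ satisfies*

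$$F(u[\Phi])=\mathcal C\,U'(\Phi;q)+\mathcal R,\qquad\mathcal C=\sum_{d=1}^8\mathcal C_d,\tag{18}$$

*where $\mathcal R$ is a Taylor remainder of degree at least nine. The construction commutes with Euclidean motions, and $u[-\Phi]=u[\Phi]$, $\mathcal C[-\Phi]=-\mathcal C[\Phi]$. Moreover, $\mathcal C_d=0$ for even $d$, and*

$$\mathcal C_1=D_\parallel(q)\Phi_{\parallel\parallel}+D_\perp(q)\Phi_{\perp\perp},\tag{19}$$

*where the subscripts denote components of the Hessian along and across $\nabla\Phi$. At $\nabla\Phi=(K_Z,0)$, the coefficient of $\Phi_{yyyy}$ in $\mathcal C_3$ is $-D_4$.*

*Proof.* Differentiating a term through its argument $\Phi$ preserves its degree. Differentiating through any other argument raises the degree by one. The part of $F(u[\Phi])$ of degree zero therefore vanishes. The part of degree $d$ is $\mathcal L_qW_d+J_d$, where $\mathcal L_q$ is $\mathcal L(0,0)$ at wavenumber $q$, and $J_d$ depends only on $U,W_1,\dots,W_{d-1}$.

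Let $\psi_0$ span the kernel of $\mathcal L_q^*$, with $\langle\psi_0,U'\rangle=1$. Put $\mathcal C_d=\langle\psi_0,J_d\rangle$, and solve

$$\mathcal L_qW_d=\mathcal C_dU'-J_d,\qquad\langle\psi_0,W_d\rangle=0.$$

This proves (18). The solution is unique, $U$ is even, and $\psi_0$ is odd, so the symmetries follow.

The map $\Phi(x,y)\mapsto-\Phi(-x,-y)$ preserves $\nabla\Phi$ and multiplies monomials of degree $d$ by $(-1)^d$. It also reverses the sign of $\mathcal C_d$. Hence $\mathcal C_d=0$ for even $d$. Invariance under rotations and reflections forces $\mathcal C_1$ to have the form (19) with some coefficients.

To identify the coefficients, linearize (18) at $\Phi=Kx$ in the direction $e^{i(\sigma x+ky)}$, and pair with the adjoint Bloch eigenfunction. If $c(\sigma,k)$ is the symbol of the linearization of $\mathcal C$, we obtain

$$\eta=c(\sigma,k)\big[1+O(|\sigma|+|k|)\big]+O\big((|\sigma|+|k|)^{10}\big).$$

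Comparison with (15) gives (19). Since $D_\perp(K_Z)=0$, it also gives the coefficient $-D_4$. ∎

### C. Proof of supercriticality

We use $\theta=Kx$ to fix the domain. By (a), the critical eigenvalue crosses zero transversally at $K_N$, its eigenspace is generated by $e^{\pm ik_Ny}$, and all other eigenvalues are stable. Center manifold reduction [11] and the $O(2)$ symmetry in $y$ give a circle of pitchfork bifurcations. It remains to compute $g_N$.

At $K=K_N$, write $F(u_K+v)=\mathcal Lv+F_2(v,v)+F_3(v,v,v)+\dots$. Let $\hat v_1$ and $\psi$ be null vectors of $\mathcal L$ and $\mathcal L^*$ that are even in $y$. With brackets denoting spatial means, the cubic coefficient is

$$g_N=\frac{\langle\psi,2F_2(\hat v_1,\hat v_2)+F_3(\hat v_1,\hat v_1,\hat v_1)\rangle}{\langle\psi,\hat v_1\rangle},\qquad\hat v_2=-\mathcal L^{-1}F_2(\hat v_1,\hat v_1).\tag{20}$$

*Scaling.* Let $\sigma=\pi/L_x$, $k=k_N$, $X=\sigma x$, and $Y=ky$. Put

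$$\Phi=Kx+\phi,\qquad\phi=b\,\varphi(X,Y),\qquad b=K\sigma/k^2=K\xi+O(N^{-1}).$$

A term of degree $d\ge1$ is then $O(N^{-(d+1)/2})$, so $\mathcal R=O(N^{-5})$. Furthermore,

$$q=K+\phi_x+\frac{\phi_y^2}{2K}+O(N^{-2}),\qquad\Phi_{\perp\perp}=\phi_{yy}+O(N^{-2}),$$

$$\Phi_{\parallel\parallel}=\phi_{xx}+\frac{2\phi_y\phi_{xy}}K+\frac{\phi_y^2\phi_{yy}}{K^2}+O(N^{-3}),\qquad\mathcal C_3=-D_4\phi_{yyyy}+O(N^{-5/2}).$$

With (16) and (19), this gives $\mathcal C=bD_\parallel\sigma^2[\mathcal N(\varphi)+O(N^{-1/2})]$, where

$$\mathcal N(\varphi)=\varphi_{XX}-2\varphi_{YY}-\varphi_{YYYY}+2\varphi_Y\varphi_{XY}+r\varphi_X\varphi_{YY}+\Big(1+\frac r2\Big)\varphi_Y^2\varphi_{YY}.\tag{21}$$

*Expansion in the amplitude.* Take $\varphi=a\varphi_1+a^2\varphi_2$ with

$$\varphi_1=\sin X\cos Y,\qquad\varphi_2=\sin2X\,(b_0+b_2\cos2Y).$$

The estimates above hold for each Taylor coefficient in $a$. By Lemma 4, $u[\Phi]$ is even and $2L_x$-periodic in $x$, so it satisfies NBC. Also, $\mathcal C$ is odd in $X$ and even in $Y$.

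The coefficient of $a$ in $\mathcal C$ is therefore $c_1\varphi_1$ for some number $c_1$. The coefficient of $a^2$ is a combination of $\sin2X$ and $\sin2X\cos2Y$. In $\mathcal N$, this coefficient is

$$\sin2X\Big[-4b_0+\frac{2-r}4-\Big(12b_2+\frac{2+r}4\Big)\cos2Y\Big].$$

We can thus make the coefficient of $a^2$ in $\mathcal C$ vanish exactly, with

$$b_0=\frac{2-r}{16}+O(N^{-1/2}),\qquad b_2=-\frac{2+r}{48}+O(N^{-1/2}).$$

The three nonlinear terms of (21), in order, contribute to the coefficient of $a^3\varphi_1$ the amounts on the left of

$$-b_2+r\Big(b_0-\frac{b_2}2\Big)-\frac{3(2+r)}{32}=-\frac{5r^2-7r+14}{96}+O(N^{-1/2}).\tag{22}$$

*Comparison with (20).* Write $u[\Phi]=u_K+av_1+a^2v_2+a^3v_3+\dots$. Each $v_i$ is a finite sum of terms $w(\theta)e^{\mathrm i(jX+lY)}$ with $|j|,|l|\le i$ and $j\equiv l\equiv i \pmod 2$. On such a term, $\mathcal L$ acts as $\mathcal L(j\sigma,lk)$. We measure the coefficients $w$ in Sobolev norms in $\theta$. In these norms the $v_i$ are bounded uniformly in $N$, and $v_1=b\varphi_1U'+O(N^{-1/2})$. We normalize $\psi=4\varphi_1\psi_0+O(N^{-1})$.

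At order $a$, (18) reads $\mathcal Lv_1=c_1\varphi_1U'+O(N^{-5})$. Pairing with $\psi$ gives $c_1=O(N^{-5})$. Choose $\hat v_1$ to be the spectral projection of $v_1$ onto the kernel. The operators $\mathcal L(\pm\sigma,\pm k)$ have uniformly bounded inverses on the complementary spectral subspace, so

$$\hat v_1-v_1=O(N^{-5}).$$

At order $a^2$, (18) reads $\mathcal Lv_2+F_2(v_1,v_1)=O(N^{-5})$. For $j=0$ the coefficients are even in $\theta$, and $\mathcal L^{-1}$ is uniformly bounded on them. For $j=\pm2$, the critical eigenvalues are $-4D_\parallel\sigma^2$ and $-12D_\parallel\sigma^2$ to leading order, so $\mathcal L^{-1}=O(N^2)$. Hence

$$\hat v_2-v_2=O(N^{-3}).$$

At order $a^3$, pair (18) with $\psi$. This removes $\mathcal Lv_3$ and all harmonics other than $(\pm1,\pm1)$. The left side is then the numerator of (20), up to $O(N^{-3})$. The right side is $bD_\parallel\sigma^2$ times (22). Since $\langle\psi,\hat v_1\rangle=b+O(N^{-1/2})$, we obtain (17). The direction and stability of the branch follow from $g_N<0$. ∎

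### D. The hypothesis for the Swift–Hohenberg equation

**Proposition 1.** *For every $0<\lambda\le1/2$, (1) satisfies (H) at a wavenumber with $1-\lambda^2/100<K_Z^2\le1$, and $r=1$.*

*Proof.* By (8) and (10), $z>0$ at $K^2=1-\lambda^2/100$ and $z\le0$ at $K=1$. Let $K_Z$ be a zero of $z$. By (14) and first-order perturbation theory, $D_\perp=2(\bar K^2-1)$, which vanishes there.

At $K_Z$, (11) and concavity give $S\ge\ell(s)\ge s^2\ell(1)$, with $\ell(1)>0$. At $s=0$ the matrix $S$ is diagonal, with $S_{ee}\ge\Lambda$ by (11) and $S_{oo}\ge(1-\delta)h^2$ by (8). By (6), zero is a simple eigenvalue, all other Bloch spectrum is negative, and $D_\parallel,D_4>0$.

The remaining claims follow from an identity that is classical for gradient systems [13]. With $\mathcal A=1+K^2\partial_\theta^2$,

$$\mathcal L(\sigma,0)=\mathcal L(0,0)-4i\sigma K\mathcal A\partial_\theta+\sigma^2(2\mathcal A+4K^2\partial_\theta^2)+O(\sigma^3).$$

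Differentiating the stripe equation in $K$ gives $\mathcal L(0,0)\partial_KU=4K\mathcal AU''$. The critical eigenfunction is thus $U'+i\sigma\partial_KU+O(\sigma^2)$. The solvability condition at order $\sigma^2$ is

$$D_\parallel\|U'\|^2=-\langle(2\mathcal A+4K^2\partial_\theta^2)U'+4K\mathcal A\partial_KU',U'\rangle=\frac{d}{dK}\big[-2K\langle\mathcal AU',U'\rangle\big].$$

The last bracket equals $KD_\perp\|U'\|^2$. Hence $K_ZD_\perp'=D_\parallel>0$. ∎

For (1), the fraction in (17) is therefore $1/8$ throughout $0<\lambda\le1/2$.

## IV. The forced complex Ginzburg–Landau equation

The nongradient model used in [6] is

$$\partial_tA=(\mu+i\nu)A-(1+i\beta)|A|^2A+\gamma A^*+(1+i\alpha)\nabla^2A,\tag{23}$$

with $\mu=\beta=0$. Its Turing onset is at $\gamma_c=\nu/\rho$ and $K_c^2=\nu\alpha/\rho^2$, where $\rho^2=1+\alpha^2$ [14]. A uniform Hopf mode is neutral at these parameters and must also be controlled.

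**Proposition 2.** *Let $\mu=\beta=0$ and $\alpha,\nu>0$. For all sufficiently small $\gamma-\gamma_c>0$, (23) satisfies (H) at a wavenumber $K_Z=K_c+O(\gamma-\gamma_c)$, with $D_\perp'>0$. Hence Theorem 2 applies, and $K_N<K_Z$.*

*Proof.* Let $u=(\operatorname{Re}A,\operatorname{Im}A)$. At squared wavenumber $Q$, the linearization at $u=0$ has trace $-2Q$ and determinant $\rho^2(Q-K_c^2)^2+\gamma_c^2-\gamma^2$. At $\gamma_c$, the only neutral eigenvalues are an imaginary pair at $Q=0$ and a simple zero at $Q=K_c^2$. The latter continues to a real eigenvalue $\eta_0(Q,\gamma)$. At onset, $\partial_Q\eta_0=0$, $\partial_Q^2\eta_0=-2c<0$, and $\partial_\gamma\eta_0>0$. Let $\mathbf e$ be its unit eigenvector.

Lyapunov–Schmidt reduction on even functions with odd harmonics gives stripes

$$U=\sqrt{R/3}\,\big(2\mathbf e\cos\theta+O(R)\big),\qquad\eta_0(K^2,\gamma)=R+O(R^2),$$

where $U/\sqrt R$ and $\gamma$ are analytic in $(R,K)$. The linearization at $U$ differs from that at zero by the $\pi$-periodic potential

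$$-\tfrac R3(2+2\cos2\theta)(I+2\mathbf e\mathbf e^T)+O(R^2).\tag{24}$$

We use the blocks $(s,h)$ of Sec. II C. By compactness, it suffices to examine neighborhoods of the points $(s,h)$ at which the block with $R=0$ and $K=K_c$ has a neutral eigenvalue. There are three cases.

*Two Turing modes ($s=h=0$).* The spectral reduction [15] onto $n=\pm1$ is an analytic $2\times2$ matrix that respects reflection. Since $(I+2\mathbf e\mathbf e^T)\mathbf e=3\mathbf e$, it has the form

$$M=\operatorname{diag}\eta_0(K^2+\Delta_\pm,\gamma)-R\left[\begin{pmatrix}2&1\\1&2\end{pmatrix}+o(1)\right],\qquad\Delta_\pm=h+K^2s^2\pm2K^2s.$$

At $s=0$ it is diagonal in the basis $e_o,e_e$, and $M_{oo}(0,0)=0$ by translation invariance. Therefore

$$D_\perp=-\partial_hM_{oo}(0,0)=2c(K^2-K_c^2)+O\big(R+(K-K_c)^2\big).$$

This vanishes on an analytic curve $K_Z=K_c+O(R)$, along which $\gamma$ increases with $R$. On this curve $\partial R/\partial K=O(R)$ at fixed $\gamma$, so $D_\perp'=4cK_c+O(R)>0$.

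On the same curve $\partial_Q\eta_0(K^2,\gamma)=O(R)$. Taylor expansion in $\Delta_\pm$ then gives

$$M=-\operatorname{diag}(c_\pm\Delta_\pm^2)-2R\,e_ee_e^T+R\,\mathcal E(s,h,R),$$

where $c_\pm\ge c/2$ and $\mathcal E$ is analytic with $\mathcal E(0,0,0)=0$. By reflection, the off-diagonal entries of $\mathcal E$ in the basis $e_o,e_e$ are $O(s)$. Reflection, translation invariance, and $D_\perp=0$ give $\mathcal E_{oo}=O(s^2+h^2)$. For complex unit vectors $v$, with components $v_\pm$ on $n=\pm1$, it follows that

$$-\operatorname{Re}\langle Mv,v\rangle\ge\frac c2\sum_\pm\Delta_\pm^2|v_\pm|^2+R|v_e|^2-CR(s^2+h^2).$$

If $|v_e|\le1/2$, then $|v_\pm|\ge1/4$, and the first term dominates the last for small $R$. If $|v_e|>1/2$, the second term dominates the last for small $s$ and $h$. So both eigenvalues satisfy $\operatorname{Re}\eta\le-c'R(s^2+h^2)$ for some $c'>0$, in a neighborhood that is independent of $R$. In particular $D_\parallel,D_4>0$. The zero eigenvalue is simple because $M_{ee}(0,0)=-2R+O(R^2)$.

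*One Turing mode ($0<s\le1$, $h=K_c^2[1-(1-s)^2]$).* Only $n=-1$ is neutral. By (24), its eigenvalue continues to $\eta_0-(2+o(1))R$. On the curve $K_Z$ we have $\max_Q\eta_0=R+O(R^2)$, so this eigenvalue is negative.

*The Hopf mode ($s=1$, $h=0$).* To first order, the real part of the complex pair is shifted by half the trace of the mean of (24). It is therefore $-Q-(4/3+o(1))R<0$.

This verifies (H). ∎

## V. Discussion

We have shown that the mixed mode is the phase mode of the stripes at the smallest nonzero Bloch wavenumber that the walls allow, $\sigma=\pi/L_x$. On long domains its envelope is a half sine wave, and its onset lies at a distance of order $1/L_x$ from the ZZ line.

The reduction in Sec. II also explains the disagreement between [6] and [7]. In [7], the growth rate $k^2[2(1-K^2)-k^2]$ is assigned under NBC to a perturbation proportional to $\cos Kx$. To leading order this rate is $-S_{oo}(0,k^2)$. It belongs to $\sin Kx$, which violates NBC. The rate for $\cos Kx$ is $-S_{ee}$, which is lower by about $2\Lambda$. The unstable Neumann runs reported in [7] have $\lambda=0.4$ and $(K,N)=(0.9,72)$ or $(0.975,78)$. Both satisfy Theorem 1(c), so they are consistent with the displaced onset.

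Two statements in [6] need qualification. First, the MM line does not always lie between the classical ZZ and E lines. For fixed $N$ and $\lambda\to0$, Theorem 1 places it at $\lambda=2\kappa^2(1+o(1))$, beyond the E line $\lambda\approx3\kappa^2$. To leading order, the two lines cross where the branches of (4) meet, at $\lambda\approx12/N^2$. Second, by (15), the MM dispersion relation converges to the ZZ relation as $L_x\to\infty$ for all small $k$, including $k=0$.

Theorem 2(b) shows that small perturbations just beyond the onset saturate as smooth undulations. It is a local result, and the interval of $K$ on which it holds may shrink with the domain size. It does not describe the defects observed in [6] deeper in the unstable range. For the FCGL equation we have verified (H) only near the Turing onset. At larger forcing, and for other models, (H) is a condition on a single period of the pattern, and the numbers $K_Z$, $D_\parallel$, $D_\perp'$, and $D_4$ then determine both (16) and (17).
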